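# High Entropy Alloy Phases Decoded Exactly From Binary Phase Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract**

**High entropy alloys (HEAs) occupy a composition space too large to survey, whereas the binary phase diagrams of their elements are mostly known. These diagrams have been used to predict HEA phases statistically, but how much they actually determine has remained open. We answer this question for the standard solution and sublattice models of alloy thermodynamics. Outside an explicit exceptional case, an arbitrarily short piece of one liquidus or solvus curve determines the Gibbs energies of both coexisting phases, at any polynomial order, together with the opposite boundary and the sublattice occupations. In a model built from binaries, the HEA phase diagram is therefore fixed exactly when every phase appears in every binary. When a competing solid solution is absent from some binaries, we give the exact range of its driving force. The resulting classification needs no training set, and outside a borderline case no rule with the same input can decide more alloys with certainty. The results are theorems about the models. No experimental success rate is claimed.**

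## Introduction

The phases of a high entropy alloy (HEA)[1] are difficult to anticipate from its composition. Qi, Cheung and Poon[2] hypothesized that the necessary information is already contained in the constituent binary phase diagrams. They averaged the widths of binary phase fields at one temperature, trained a random forest on these averages, and obtained a success rate above 80 % for single phases. Later classifiers cover more intermetallics[3] or reach 93 % for solid solution formation with other features[4]. Thermodynamic methods instead extrapolate binary Gibbs energies computed from first principles. A regular solution model of this kind achieved 74 % for equimolar alloys[5], and a recent sub-regular model treats general compositions[6]. These works assess their predictions by sampling. They do not establish what the binary diagrams determine.

The underlying difficulty is an old inverse problem. Gibbs energies have long been fitted to phase boundaries[7], even to the liquidus alone[8], and such fits are now automated[9,10]. They begin with a chosen, usually small, set of parameters, and their reliability is assessed numerically. A tie-line supplies only two equations at each temperature, while the unknowns are two functions of composition. It is thus natural to expect that many different Gibbs energies share a phase diagram once the order of the model is unrestricted.

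Here we prove that they do not, apart from explicit exceptions. The logarithms in the mixing entropy make a phase boundary a transcendental curve, and polynomial changes to the energies cannot preserve such a curve. The main tool is a theorem of Ax[11]. Differential algebra is well established in identifiability questions for differential equations[12], but we know of no earlier uniqueness theorem for phase boundaries at unrestricted order. We then carry the result to any number of elements, and identify where the hypothesis of Ref. 2 holds and where it fails. All proofs are in the method section.

## Partitioning of Phases

Consider a binary A–B at fixed pressure. A phase has $m\ge0$ sublattices on which A and B mix, holding fractions $a_1,\dots,a_m>0$ of the sites. Fractions $b_A,b_B\ge0$ are reserved for A and for B. These numbers are rational and sum to one. If $z_s$ is the occupation of sublattice $s$ by B, the Gibbs energy per mole of atoms and the mole fraction of B are

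$$G=P(z,T)+RT\sum_s a_s h(z_s),\qquad x=b_B+\sum_s a_sz_s, \tag{1}$$

where $h(z)=z\ln z+(1-z)\ln(1-z)$. The function $P$ is a polynomial in $z$ **of any degree**. Its coefficients are real rational functions of $T$ and $\ln T$, without poles in the temperature range considered. This includes Redlich–Kister expansions[13], the compound energy formalism[14], and the usual temperature dependence $a+bT+cT\ln T+\sum d_nT^n$.

The phases fall into three classes:

- *Solutions* have $m=1$ and $a_1=1$. Examples are the liquid, FCC, BCC and HCP.
- *Line compounds* have $m=0$.
- *Sublattice phases* are the rest. Examples are B2, Laves and Sigma.

Adding the same function $\rho_A(T)(1-x)+\rho_B(T)x$ to all phases changes no equilibrium. We call this a *change of reference*.

Tabulated pure-element energies[15] are piecewise in $T$. Theorems 1 and 2 are local in temperature and apply on any one piece.

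## Gibbs Energies From One Phase Boundary

Let a solution $\alpha$ of composition $y(T)$ coexist over a temperature interval with a phase $\gamma$ of occupations $z(T)$ and composition $x(T)\neq y(T)$. We take these functions to be analytic, with $0<y,z_s<1$. Analyticity is automatic at a *nondegenerate* tie-line, where $G^\alpha_{yy}>0$ and the $z$-Hessian of $G^\gamma$ is positive definite. Define

$$u_0=\sum_s a_s\ln\frac{1-z_s}{1-y}-b_A\ln(1-y)-b_B\ln y,\qquad u_s=\ln\frac{z_s(1-y)}{(1-z_s)\,y}. \tag{2}$$

The boundary is *resonant* if $\sum_{j=0}^m n_ju_j+k\ln T$ is constant for some integers $n_j,k$, not all zero.

**Theorem 1.** *Suppose the boundary is not resonant. Let a second description, consisting of a solution and a phase with at most $m$ mixing sublattices, give the same curve $y(T)$ on some interval, however short. Then, after renumbering sublattices, it has the same $a_s,b_A,b_B$ and the same $z_s(T)$. Its two Gibbs energies differ from $G^\alpha$ and $G^\gamma$ only by a change of reference.*

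Only the solution side of the two-phase field is used. A piece of liquidus thus fixes the solidus, the sublattice sizes and occupations of the solid, and both Gibbs energies at all compositions.

The hypothesis holds generically.

**Proposition 1.** *Take a nondegenerate tie-line at $T_0$ between distinct phases, and add $(T-T_0)\psi(z)$ to $P^\gamma$, with $\psi$ affine. For all $\psi$ outside a set of measure zero, the boundary through this tie-line is not resonant.*

This perturbation changes only end-member enthalpies and entropies.

Some special boundaries, such as a symmetric miscibility gap, are resonant. For two solutions with both sides of the field known, the exceptions can be classified completely. Write $K_A=(1-x)/(1-y)$ and $K_B=x/y$.

**Theorem 2.** *The tie-lines between two solutions, or across a miscibility gap, over any temperature interval determine the Gibbs energies up to a change of reference if and only if $K_A$ and $K_B$ are not both of the form $CT^r$ with $r$ rational. If the coefficients of the true energies do not involve $\ln T$, the only exception is a field whose two sides are both vertical.*

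Table 1 gives sufficient conditions that can be read from a diagram.

| Coexisting phases | Data used | Sufficient condition for uniqueness |
|---|---|---|
| Two solutions | Both sides | Three tie-lines give non-collinear points $(\ln K_A,\ln K_B,\ln T)$ |
| Two solutions | One side | Four tie-lines of the true system give non-coplanar points |
| Solution and line compound | Solution side | $b_A\ln(1-y)+b_B\ln y$ is not an affine function of $\ln T$ |

Table 1: Geometric conditions implying the hypotheses of Theorems 1 and 2.

At a fixed order, finitely many measurements suffice.

**Proposition 2.** *Let $P^\alpha$ and $P^\gamma$ depend linearly on $p$ unknown coefficients, with no nonzero variation of them being a change of reference. For almost every choice of $p$ temperatures on the boundary, the following hold.*

*(a) On a nondegenerate, non-resonant boundary, the $p$ values of $y$ determine the coefficients locally.*

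*(b) In the unique case of Theorem 2, the $p$ tie-lines determine the coefficients globally, through a linear system of full column rank.*

*In both cases, small composition errors of size $\delta$ cause coefficient errors $O(\delta)$.*

## HEA Phase Prediction

For $N$ elements, solutions are extended by the Muggianu rule[16]:

$$G(\mathbf x)=\sum_i x_ig_i+RT\sum_ix_i\ln x_i+\sum_{i<j}x_ix_jL_{ij}(\xi_{ij},T),\qquad \xi_{ij}=\frac{1-x_i+x_j}{2}. \tag{3}$$

Here $g_i$ is the energy of pure $i$ in that structure, and $L_{ij}$ is the binary interaction polynomial. Sublattice phases may be extended by any fixed rule that uses only their binary energies and respects changes of reference. Mixing sublattices of equal size are assumed to be equivalent by symmetry, as in B2. The restriction to binary terms is unavoidable, because a ternary term vanishes in every binary.

Fix a finite list of phases and a closed, bounded range of positive temperatures in which the liquid appears in every binary. Let $H_{ij}(\xi,T)$ be the equilibrium Gibbs energy of the binary $i$–$j$, that is, the lower convex hull of its phases. We assume that each phase of a binary is of one of two kinds. It is *visible* if it has a field somewhere in the diagram, however small. It is *hidden* if it lies strictly above $H_{ij}$ throughout.

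A boundary is *informative* if Theorem 1 or 2 gives uniqueness for it. A binary is *linked* if it has an informative boundary and every visible phase can be reached from the liquid through such boundaries, with line compounds occurring only at the ends of chains. A description is *consistent* if it reproduces all the binary diagrams.

Now fix a temperature in the range and an alloy $\mathbf c$ with all $c_i>0$. Let $\boldsymbol\mu\cdot\mathbf x$ be the tangent plane of a solution $\alpha$ at $\mathbf c$. By the tangent plane criterion[17], single-phase $\alpha$ is an equilibrium state exactly when

$$d_\gamma=\min\,[G^\gamma-\boldsymbol\mu\cdot\mathbf x]\ge0 \tag{4}$$

for every phase $\gamma$, including $\alpha$. The minimum is over all states of $\gamma$, and $-d_\gamma$ is its driving force.

For a solution $\gamma$ hidden in the binary $i$–$j$, define

$$L^-_{ij}(\xi,T)=\frac{H_{ij}(\xi,T)-(1-\xi)g_i^\gamma-\xi g_j^\gamma-RTh(\xi)}{\xi(1-\xi)}. \tag{5}$$

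Let $G^\gamma_-$ be Eq. (3) with $L_{ij}^-$ used for each hidden pair, terms with $x_ix_j=0$ being zero. We introduce two parameters:

$$d_\gamma^-=\inf_{\mathbf x}\,[G_-^\gamma-\boldsymbol\mu\cdot\mathbf x],\qquad d_\gamma^+=\min_{\mathbf x\in Z_\gamma}[G^\gamma-\boldsymbol\mu\cdot\mathbf x]. \tag{6}$$

The set $Z_\gamma$ consists of the compositions containing no pair of elements for which $\gamma$ is hidden.

**Theorem 3.** *Suppose every binary is linked.*

*(a) The diagrams determine the $N$-component Gibbs energy of every phase visible in all binaries, up to a common change of reference. If no phase is hidden, they determine the entire $N$-component phase diagram.*

*(b) Suppose also that the pure-element energies $g_i$ are supplied, and that every phase other than a solution is either visible in all binaries or confined to one. Let $\alpha$ be visible in all binaries. For every solution $\gamma$, the numbers $d_\gamma^\pm$ are determined by the data, and they are the infimum and supremum of $d_\gamma$ over all consistent descriptions. Every value strictly between them occurs, independently for different $\gamma$.*

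*(c) If $\alpha$ is hidden in some binary, there is a consistent description in which it is unstable at $\mathbf c$.*

Part (b) gives a prediction rule. Set $d^\pm=d$ for phases whose energy is determined, and omit hidden phases that are confined to one binary.

- **Single-phase $\alpha$**, if every $d_\gamma^-\ge0$.
- **Not single-phase $\alpha$**, if some $d_\gamma^+<0$.
- **Undetermined**, otherwise.

The first two answers are correct in every consistent description. In the third case both outcomes occur among consistent descriptions, unless a solution with hidden pairs has exactly $d_\gamma^+=0$. Apart from that borderline, no rule with this input, learned or otherwise, can be certain of an additional alloy.

The undetermined case is significant. Let $\gamma$ be hidden in all binaries, and let $\bar\Delta$ be the mean of $g_i^\gamma-g_i^\alpha$. For the equimolar alloy,

$$d_\gamma^-\le-\frac{N-2}{N}\,\bar\Delta. \tag{7}$$

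For $N\ge3$ and $\bar\Delta>0$, a structure that appears in no binary therefore cannot be ruled out by the diagrams. Its hidden interaction parameters must be bounded by other means.

## Model Validation by an Exact Example

The following example shows that the boundaries contain information lost by phase field widths. It uses the known fact that attractive pairs can open a multicomponent miscibility gap[18].

Take four elements and two phases, liquid and FCC. Let $g_i^{\rm liq}-g_i^{\rm FCC}=R(T_i-T)$, with distinct melting points $T_i$ between 1700 and 1800 K. In both phases put $L_{12}=L_{34}=-W$, and set the other $L_{ij}$ to zero. We compare $W=0$ with $W=50$ kJ/mol.

Below 1700 K the liquid lies above FCC at every composition, and above 1800 K it lies below. Every liquidus is between these temperatures, so the phase formation temperature $0.8\,T_m$ of Ref. 2 is at most 1440 K. There, all binary FCC energies are convex. Both systems thus have identical features: $PFP_{A1}=1$, and all other phase field and phase separation parameters are zero.

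For $W=0$ the equimolar alloy is single-phase FCC at that temperature. In general, the second derivative of $G^{\rm FCC}$ at the equimolar composition along $(1,1,-1,-1)$ is $16RT-4W$. For $W=50$ kJ/mol this is negative up to about 1503 K, so the alloy decomposes. Any classifier using only those features is wrong about the equilibrium state of one of the two alloys.

The melting tie-lines separate the two cases. With liquid composition $y$ and solid composition $x$, equilibrium reads

$$\begin{aligned}L^{\rm liq}y^2-L^{\rm FCC}x^2&=RT\ln K_A-R(T_A-T),\\ L^{\rm liq}(1-y)^2-L^{\rm FCC}(1-x)^2&=RT\ln K_B-R(T_B-T).\end{aligned} \tag{8}$$

The determinant is $(x-y)(x+y-2xy)\ne0$, so one tie-line gives $W$. This is the classical regular solution inversion.

The new conclusion is that no description of higher order can imitate these diagrams. If both sides of a field were vertical, Eq. (8) would force $\ln K_A=\ln K_B=-1$, hence $x=y$. Theorem 2 therefore applies to every binary, and Theorem 3(a) determines both quaternary diagrams.

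## Discussion

Within binary-based models, the hypothesis of Ref. 2 is true for phases that appear in all the constituent diagrams. It is false in general for hidden phases, and Eq. (6) measures the missing information exactly.

Chen et al.[5] and Omprakash et al.[6] fix the order of the solution model and compute its parameters from first principles. Their models have the form of Eq. (3). Theorem 3 shows that, at any order, the parameters of visible phases are already fixed by linked diagrams. The hidden parameters are the ones that necessarily require another source.

Otis et al.[9] found that phase equilibria constrain the higher-order liquid parameters of Cr–Ni only weakly. Our results show that, on informative boundaries, such weakness is a matter of conditioning and not of exact non-uniqueness. It remains a practical limitation: the constant in Proposition 2 is not uniform in the order or in the length of the boundary. The form of the temperature dependence is also essential. If arbitrary functions of $T$ were allowed, adding $(Y-y(T))^2$ to $P^\alpha(Y,T)$ would preserve the boundary.

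The models omit vacancies and explicit short-range-order entropy, and they describe equilibrium rather than casting kinetics. Known magnetic terms can be included for tie-lines between solutions, as shown below, but Theorem 1 is proved without them. We have not tested the rule on an alloy database, and we do not claim to exceed published experimental success rates.

In summary, the results provide:

1. Uniqueness at any order: one generic boundary curve fixes two Gibbs energies, including those of B2, Laves and Sigma phases.
2. Prediction without HEA data: the rule applies to any number of elements and any composition.
3. Optimality: apart from the stated borderline, the rule withholds an answer only when consistent descriptions disagree.

## Method

### Equilibrium Equations:

Put $\Phi=G^\gamma(z)-G^\alpha(y)-(x-y)G_y^\alpha(y)$. Coexistence requires $\partial\Phi/\partial z_s=0$ and $\Phi=0$. By Eqs. (1) and (2), these conditions are

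$$RTu_s=P_y^\alpha-\frac{P^\gamma_{z_s}}{a_s},\qquad RT\Big(u_0+\sum_sa_sz_su_s\Big)=P^\alpha+(x-y)P_y^\alpha-P^\gamma. \tag{9}$$

Let $E_j=e^{u_j}$. Eq. (2) gives $1-y+E_sy=(1-y)/(1-z_s)$, and hence

$$z_s=\frac{E_sy}{1-y+E_sy},\qquad E_0(1-y)^{b_A}y^{b_B}\prod_s(1-y+E_sy)^{a_s}=1. \tag{10}$$

Take the logarithmic derivative of the second identity under any derivation $\partial$. Using $(E_s-1)/(1-y+E_sy)=(z_s-y)/[y(1-y)]$, we obtain

$$\frac{\partial E_0}{E_0}+\sum_sa_sz_s\frac{\partial E_s}{E_s}=\frac{y-x}{y(1-y)}\,\partial y. \tag{11}$$

### Transcendence Lemma:

We work in the field of meromorphic functions of $T$ on a small complex disc centered on the temperature interval. Let $\Bbbk=\mathbb C(T,\ln T)$, which has transcendence degree 2 over $\mathbb C$. Let $\mathcal N=\mathbb C+\mathbb Q\ln T$. Linear relations among analytic functions extend along the interval, so shrinking the interval does not affect resonance.

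We use the following case of Ax's theorem (Ref. 11, Theorem 3). *If holomorphic functions $f_1,\dots,f_n$, $n\geq1$, are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.*

Applying it to $v_1,\dots,v_r,\ln T$ gives:

**Lemma.** *If $v_1,\dots,v_r$ are linearly independent over $\mathbb Q$ modulo $\mathcal N$, then $\Bbbk(v_1,\dots,v_r,e^{v_1},\dots,e^{v_r})$ has transcendence degree at least $r$ over $\Bbbk$.*

### Proof of Theorem 1:

Primes denote the second description, which has $m'\le m$ mixing sublattices. We may take $z'(T)$ analytic on a subinterval. Indeed, the solutions of its equilibrium equations form a set definable in the real field with exponentiation and restricted analytic functions, where definable selections exist and are piecewise analytic[20].

*Step 1: $y,z_1,\dots,z_m$ are algebraically independent over $\Bbbk$.* By Eq. (9), the $u_j$ lie in $\Bbbk(y,z)$. By Eq. (2), the $E_j$ are algebraic over that field. The $m+1$ functions $u_j$ are independent modulo $\mathcal N$, so the Lemma gives the claim.

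*Step 2: construction of derivations.* Let $F$ be the field of meromorphic functions algebraic over $\Bbbk(y,z,z')$. It contains all $u_j,u_j',E_j,E_j'$. Let $U$ and $U'$ be the rational spans of the $u_j$ and the $u_j'$ modulo $\mathcal N$. Choose a basis $v_1,\dots,v_r$ of $U+U'$ from among these functions. By the Lemma, $F$ has transcendence degree at least $r$ over $\Bbbk$.

Every $E_j$ and $E_j'$ is algebraic over $\Bbbk(e^{v_1},\dots,e^{v_r})$. After clearing the rational exponents, Eq. (10) is a polynomial equation for $y$ over $\mathbb C(E_0,\dots,E_m)$. It has positive degree unless $b_A=b_B=0$ and all $E_s=1$, which would imply $x=y$. Thus $y$ is algebraic over $\Bbbk(e^{v_1},\dots,e^{v_r})$. By the first part of Eq. (10), so are $z$ and $z'$. It follows that the $e^{v_i}$ form a transcendence basis of $F$.

For any linear map $\lambda:U+U'\to\mathbb Q$, there is consequently a derivation $\partial_\lambda$ of $F$, zero on $\Bbbk$, with $\partial_\lambda e^{v_i}=\lambda(v_i)e^{v_i}$. Some positive power of each $E_j$ or $E_j'$ is a monomial in the $e^{v_i}$ times an element of $\Bbbk$. Hence

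$$\partial_\lambda E_j/E_j=\lambda(u_j),\qquad \partial_\lambda E'_j/E'_j=\lambda(u'_j).$$

*Step 3: $U=U'$.* Suppose $\lambda$ vanishes on $U'$. The primed Eq. (11) and $x'\ne y$ give $\partial_\lambda y=0$. The unprimed equation then gives

$$\lambda(u_0)+\sum_sa_sz_s\lambda(u_s)=0.$$

By Step 1, $\lambda$ vanishes on $U$. Thus $U\subseteq U'$. Since $\dim U=m+1$ and $\dim U'\le m'+1$, we have $U=U'$ and $m'=m$. There is therefore an invertible rational matrix $M$ with $u_j'\equiv\sum_kM_{jk}u_k$ modulo $\mathcal N$.

*Step 4: $x'=x$.* Introduce the row vectors $w=(1,a_1z_1,\dots,a_mz_m)$ and $w'=(1,a_1'z_1',\dots,a_m'z_m')$. Apply both versions of Eq. (11), letting $\lambda$ run through the basis dual to the $u_k$. This gives

$$w'M=\kappa w,\qquad \kappa=\frac{y-x'}{y-x}.$$

The first component of $w'=\kappa wM^{-1}$ shows that $\kappa\in\mathbb Q(z)$. Hence all $z_s'$, and also $x'$, lie in $\mathbb Q(z)$. But $(1-\kappa)y=x'-\kappa x$, and $y$ is transcendental over $\mathbb Q(z)$. Therefore $\kappa=1$ and $x'=x$. In particular, $w'=wM^{-1}$, so $z'$ is an invertible affine function of $z$.

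*Step 5: the sublattices agree.* For $s\ge1$, some positive power of

$$E_s'=\frac{z_s'(1-y)}{(1-z_s')y}$$

is a monomial in the $E_k$ times an element of $\Bbbk$. It is thus a product of integer powers of $y$, $1-y$, $z_t$ and $1-z_t$, times an element of $\Bbbk$. By Step 1, this is an identity of rational functions in independent variables.

The polynomials $z_s'$ and $1-z_s'$ have degree one and are coprime. By unique factorization, each is proportional to some $z_t$ or $1-z_t$. They sum to one, so $z_s'=z_t$ or $z_s'=1-z_t$ for a single $t$. Invertibility makes $s\mapsto t$ a permutation.

Comparing coefficients in $x'=x$, and using the positivity of the sublattice sizes, gives $z_s'=z_t$, $a_s'=a_t$ and $b_B'=b_B$. Then also $b_A'=b_A$. Renumber so that $z'=z$.

*Step 6: the energies agree.* Now $u_j'=u_j$. Subtracting the two versions of the last equation in (9), with $\Delta P=P'-P$, gives

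$$\Delta P^\gamma(z)=\Delta P^\alpha(y)+(x-y)\Delta P_y^\alpha(y). \tag{12}$$

By Step 1, this is a polynomial identity over $\Bbbk$. Differentiating in $y$ gives $(x-y)\Delta P^\alpha_{yy}=0$. Thus $\Delta P^\alpha$ is affine in $y$, and Eq. (12) makes $\Delta P^\gamma$ the same affine function of $x$. This is a change of reference. ∎

### Proof of Theorem 2:

Let $Q,S\in\Bbbk[Y]$ be the differences between two descriptions of $\alpha$ and $\gamma$. Subscripts denote derivatives in $Y$. Subtracting the common tangent conditions gives

$$Q_Y(y)=S_Y(x),\qquad Q(y)-yQ_Y(y)=S(x)-xS_Y(x). \tag{13}$$

Assume that $Q$ and $S$ are not the same affine function. We first show that $x$ and $y$ are algebraic over $\Bbbk$.

Otherwise, $\Bbbk(x,y)$ has a nonzero derivation $\partial$ vanishing on $\Bbbk$. By symmetry, suppose $\partial y\ne0$, so that $y$ is transcendental. Applying $\partial$ to Eq. (13) gives

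$$Q_{YY}(y)\,\partial y=S_{YY}(x)\,\partial x,\qquad yQ_{YY}(y)\,\partial y=xS_{YY}(x)\,\partial x.$$

Since $x\ne y$, we get $Q_{YY}(y)=0$, so $Q$ is affine. Subtract it from both $Q$ and $S$. Then $S\neq0$ and $S(x)=0$, so $x$ is algebraic.

The field $\Bbbk(x,y)$ thus has transcendence degree one. It contains $\ln K_A$ and $\ln K_B$ by Eq. (9). The Lemma forces $K_A^nK_B^{n'}\in\Bbbk$ for some integers $(n,n')\ne(0,0)$. Then $(1-y)^ny^{n'}$ is algebraic, and so is $y$, a contradiction.

So $x$ and $y$ are algebraic over $\Bbbk$, and hence so are $K_A$, $K_B$ and their logarithms. The Lemma with $r=1$ puts both logarithms in $\mathcal N$. Both ratios therefore have the form $CT^r$ with $r$ rational.

Conversely, if they have this form, then $y=(1-K_A)/(K_B-K_A)$ and $x=K_By$ are algebraic over $\mathbb R(T)$. Choose a nonzero real polynomial $f(Y,T)$ vanishing on both curves, and add $f^2$ to $P^\alpha$. This never lowers the energy and preserves its value and slope at the tie-line ends. The tie-lines remain stable, while $f^2$ is not affine in $Y$.

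Finally, suppose that the true coefficients are rational in $T$ and that the exception occurs. By Eq. (9), $\ln K_A$ and $\ln K_B$ are algebraic over $\mathbb R(T)$. Both exponents must then be zero, so $x$ and $y$ are constant. ∎

*Magnetic terms.* Suppose each solution also has a known term of the usual type[19], locally a rational function of composition and $T$ multiplied by $\ln(1+\beta)$, with $\beta$ polynomial in composition. Put $\ell_1=\ln(1+\beta^\alpha(y))$ and $\ell_2=\ln(1+\beta^\gamma(x))$. Assume that $\ln K_A$ and $\ln K_B$ are independent over $\mathbb Q$ modulo $\mathcal N+\mathbb Q\ell_1+\mathbb Q\ell_2$.

Let $k$ be the rank of $\ell_1,\ell_2$ modulo $\mathcal N$. By the Lemma, $\Bbbk(x,y,\ell_1,\ell_2)$ has transcendence degree at least $k+2$, of which the $\ell_i$ account for at most $k$. Thus $x$ and $y$ are algebraically independent. The known terms cancel in Eq. (13), which then forces $Q$ and $S$ to be the same affine function.

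### Proof of Propositions 1 and 2:

At equilibrium, $\Phi_y=-(x-y)G^\alpha_{yy}$ and $\Phi_z=0$. The Jacobian of $(\Phi,\Phi_z)$ with respect to $(y,z)$ is therefore block triangular, and it is invertible at a nondegenerate tie-line. The map $(y,z)\mapsto u$ also has an invertible Jacobian: if $du=0$, Eq. (11) gives $dy=0$, and Eq. (2) then gives $dz=0$.

The perturbation in Proposition 1 leaves the tie-line at $T_0$ fixed. It changes the $T$-derivative of $(\Phi,\Phi_z)$ there by $(\psi,\nabla\psi)$. Hence $du/dT$ at $T_0$ is an invertible affine function of the coefficients of $\psi$. A resonance must have some $n_j\neq0$, and it implies $\sum_j n_j\,du_j/dT+k/T_0=0$. This confines $\psi$ to a hyperplane. There are countably many such hyperplanes, which proves Proposition 1.

For B2, symmetry can be retained by taking $\psi$ in the span of $1$, $z_1+z_2$ and $z_1z_2$. Its value and gradient are still arbitrary at a point with $z_1\ne z_2$, and the same proof applies.

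For Proposition 2(a), implicit differentiation gives

$$\delta y=\frac{\delta P^\gamma-\delta P^\alpha-(x-y)\delta P^\alpha_y}{(x-y)G^\alpha_{yy}}.$$

By Step 6, this vanishes identically only for a change of reference. The derivatives of $y$ with respect to the $p$ coefficients are thus linearly independent analytic functions of $T$. Their determinant at $p$ temperatures is analytic and not identically zero, so it is nonzero almost everywhere. The inverse function theorem gives local uniqueness and the error bound.

For (b), the tie-line conditions are linear in the coefficients, and their homogeneous form is Eq. (13). By the proof of Theorem 2, no nonzero coefficient vector satisfies it at all temperatures. Any nonzero null space can therefore be reduced by adding one more tie-line, so some $p$ tie-lines give full rank. A nonzero maximal minor is analytic in the temperatures and is thus nonzero almost everywhere. At full rank, the least-squares solution depends smoothly on the measured compositions. ∎

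### Proof of Theorem 3:

*Part (a).* Compare two consistent descriptions. Across each informative boundary, their difference is one affine function of composition. A phase with variable composition determines this function, so it is the same for all visible phases of a linked binary. Its values at the pure elements are the differences $\rho_i$ between the two values of $g_i^{\rm liq}$, which do not depend on the binary.

After removing $\sum_i\rho_ix_i$, all visible binary energies agree, and so do all the hulls $H_{ij}$. Any extension built only from visible binary energies then agrees as well.

*Part (b).* The supplied $g_i$ fix the reference. By (a), the data determine $\boldsymbol\mu$, $H_{ij}$ and all visible $L_{ij}$, and therefore $d_\gamma^\pm$.

Every consistent description has $L_{ij}\ge L_{ij}^-$ for each hidden pair. The weights $x_ix_j$ in Eq. (3) are nonnegative, so $d_\gamma\ge d_\gamma^-$. Hidden pairs do not contribute on $Z_\gamma$, so $d_\gamma\le d_\gamma^+$.

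To approach the lower bound, note that the numerator of Eq. (5) is continuous. It is strictly negative at $\xi=0$ and $\xi=1$, because the phase is hidden. Thus $L_{ij}^-\to-\infty$ at both ends, uniformly in $T$, and $\max(L_{ij}^-,-n)$ extends continuously to $0\le\xi\le1$. By the Weierstrass theorem, there are polynomials in $\xi$ and $T$ with

$$\max(L_{ij}^-,-n)<L_{ij}^{(n)}<\max(L_{ij}^-,-n)+1/n.$$

With these interactions $\gamma$ remains hidden, so every binary diagram is unchanged. Since $x_ix_j>0$ implies $0<\xi_{ij}<1$, the resulting energies converge to $G_-^\gamma$ at every composition. Their values of $d_\gamma$ therefore tend to $d_\gamma^-$.

To approach the upper bound, add a constant $\Lambda>0$ to every hidden $L_{ij}$ of $\gamma$. This preserves the diagrams and adds $\Lambda\sum_{\rm hidden}x_ix_j$ to $G^\gamma$. The sum is continuous, nonnegative and zero exactly on $Z_\gamma$. By compactness, $d_\gamma\to d_\gamma^+$ as $\Lambda\to\infty$.

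Convex combinations of hidden interactions remain hidden, and $d_\gamma$ varies continuously along them. This gives all intermediate values. Different phases can be varied independently.

A hidden phase confined to one binary may be omitted from the prediction rule. If all the other phases satisfy Eq. (4), the tangent plane lies on or below $H_{ij}$, and hence below that phase.

*Part (c).* Add $\Lambda$ to a hidden $L_{ij}^\alpha$. The diagrams are unchanged, while the second derivative of $G^\alpha$ at $\mathbf c$ along $\mathbf e_i-\mathbf e_j$ decreases by $2\Lambda$. It is negative for large $\Lambda$. ∎

*Derivation of Eq. (7).* Put $\Delta_i=g_i^\gamma-g_i^\alpha$. Since $H_{ij}\le G^\alpha$ on the binary, Eq. (5) gives $L_{ij}^-(\tfrac12)\le L_{ij}^\alpha(\tfrac12)-2(\Delta_i+\Delta_j)$. At the equimolar composition all $\xi_{ij}=\tfrac12$, so

$$d_\gamma^-\le G_-^\gamma(\mathbf c)-G^\alpha(\mathbf c)\le\bar\Delta-\frac{2}{N^2}\sum_{i<j}(\Delta_i+\Delta_j)=-\frac{N-2}{N}\bar\Delta.$$

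## References

1. J.-W. Yeh et al., *Adv. Eng. Mater.* **6**, 299 (2004); B. Cantor et al., *Mater. Sci. Eng. A* **375–377**, 213 (2004).
2. J. Qi, A. Cheung and S. J. Poon, High entropy alloys mined from phase diagrams, arXiv:1904.08880 (2019).
3. J. Qi, D. I. Hoyos and S. J. Poon, Machine learning-based classification, interpretation, and prediction of high-entropy-alloy intermetallic phases, *High Entropy Alloys Mater.* **1** (2023).
4. Z. Pei et al., *npj Comput. Mater.* **6**, 50 (2020).
5. W. Chen et al., A map of single-phase high-entropy alloys, *Nat. Commun.* **14**, 2856 (2023).
6. P. Omprakash et al., First-principles-based prediction of phase fields: Part I, arXiv:2609.06627 (2026).
7. R. Hiskes and W. A. Tiller, *Mater. Sci. Eng.* **2**, 320 (1968); E. Rudy, Calculation of thermodynamic quantities from phase diagrams, Report AFML-TR-69-117, Part IX (1970).
8. J. A. Bouwstra, N. Brouwer, A. C. G. van Genderen and H. A. J. Oonk, *Thermochim. Acta* **38**, 97 (1980).
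9. R. Otis, B. Bocklund and Z.-K. Liu, Sensitivity estimation for calculated phase equilibria, arXiv:2009.02413 (2020).
10. W. Zhang et al., Machine-learning-compatible CALPHAD-type optimization from phase equilibria by auto-differentiation, arXiv:2608.00516 (2026).
11. J. Ax, On Schanuel's conjectures, *Ann. Math.* **93**, 252 (1971).
12. A. Ovchinnikov, A. Pillay, G. Pogudin and T. Scanlon, Computing all identifiable functions of parameters for ODE models, arXiv:2004.07774 (2020).
13. O. Redlich and A. T. Kister, *Ind. Eng. Chem.* **40**, 345 (1948).
14. M. Hillert, *J. Alloys Compd.* **320**, 161 (2001).
15. A. T. Dinsdale, *Calphad* **15**, 317 (1991).
16. Y.-M. Muggianu, M. Gambino and J.-P. Bros, *J. Chim. Phys.* **72**, 83 (1975).
17. M. L. Michelsen, *Fluid Phase Equilib.* **9**, 1 (1982).
18. J. L. Meijering, *Philips Res. Rep.* **5**, 333 (1950).
19. M. Hillert and M. Jarl, *Calphad* **2**, 227 (1978).
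20. L. van den Dries and C. Miller, On the real exponential field with restricted analytic functions, *Israel J. Math.* **85**, 19 (1994).
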